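# Sandpile Avalanche Networks in the Large-Lattice Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shoja-Daliklidash, Nattagh-Najafi and Sepehri-Javan convert each Bak–Tang–Wiesenfeld avalanche into a network, using a similarity parameter $r_1$ and a threshold parameter $r_2$. From simulations they infer that the degrees follow a generalized Gamma distribution (GGD). We determine the degree distribution rigorously as the lattice size $L\to\infty$, for all $r_1\ge0$ and $0<r_2<1$, for avalanches covering a fixed fraction of the lattice. Almost every node has degree $(1+o(1))\,\pi L^{2(1-r_2)}e^{-2(1-r_2)w_{\rm avg}}$, where $w_{\rm avg}$ is the mean link weight. No GGD describes this distribution. For example, its skewness tends to $-\infty$ when $r_2<6/7$, whereas every GGD has skewness above $-2$. Pooling many avalanches does not restore a GGD with bounded exponents. The degree entropy is at most $(\max\{2-\tfrac{11}4r_2,0\}+o(1))\log L$ for one network, and at most $2(1-r_2)\log L+O(1)$ after pooling. The clustering coefficient tends to $1-3\sqrt3/4\pi$, and there is no small-world regime. The proofs rest on two new estimates for complete avalanches, one for the toppling numbers and one for the frontier.

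## I. INTRODUCTION

The Bak–Tang–Wiesenfeld (BTW) sandpile [1] is the standard model of self-organized criticality. Dhar [2] found its Abelian structure and its stationary state, which Majumdar and Dhar [3] related to spanning trees. Ivashkevich, Ktitarev and Priezzhev [4] split an avalanche into waves, each described exactly by a spanning forest. Complete avalanches in two dimensions are harder, because successive waves are correlated and need not be nested [5]. Bhupatiraju, Hanson and Járai [6] proved lower bounds on their tails, and Bou-Rabee [7] recently proved that they are finite on $\mathbb Z^2$. Simulations suggest that their frontiers have dimension $5/4$ [8].

Shoja-Daliklidash, Nattagh-Najafi and Sepehri-Javan [9] proposed studying an avalanche through a network on its toppled sites. At $L=100$ they found a GGD for the degrees and a Shannon entropy that decreases linearly in $r_2$. Shoja-Daliklidash, Nattagh-Najafi and Shapoval [10] repeated the construction with the Manhattan distance at $L=128$ and fitted a sum of two GGDs. For networks with $N$ nodes, they reported a mean degree $N^\zeta$ with $\zeta$ between about $0.1$ and $0.9$, an entropy close to $\log N$ plus a constant, and a small-world regime at small $r_1,r_2$. These findings are fits at a single lattice size, and we know of no theorem about the networks.

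Here we analyze both constructions as $L\to\infty$ with $N$ of order $L^2$. We obtain the leading term of the degree, which gives $\zeta=1-r_2$. We also show that the GGD, the $\log N$ entropy and the small-world regime do not persist in this limit. The obstacle is that large avalanches are rare and contain an uncontrolled number of waves. We therefore prove single-wave estimates that fail so rarely that they hold for all waves at once, even after conditioning on a large avalanche.

Section II defines the model. Section III states the two avalanche estimates and derives the local and global network measures from them. Section IV lists what remains open. The appendices contain the spanning-forest proofs.

## II. THE MODEL AND MOTIVATION

### A. Bak–Tang–Wiesenfeld model

Let $\Lambda=\{1,\dots,L\}^2$. A site holding at least four grains topples and sends one grain to each neighbor. Grains leaving $\Lambda$ are lost. Under the law $\mathbb P$, the configuration is stationary and a grain is added at an independent uniform site $x$.

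Let $n_y$ be the number of topplings at $y$, with $n_y=0$ outside $\Lambda$. The avalanche cluster is $A=\{y:n_y>0\}$, and its mass is $N=|A|$.

A *wave* consists of toppling $x$ once and then relaxing all other sites. Each site topples at most once per wave [4,6]. If $V_1,V_2,\dots$ are the sets toppled in successive waves, then

$$n_y=\sum_{j=1}^{n_{\max}}\mathbf 1\{y\in V_j\},\qquad n_{\max}=n_x=\max_y n_y. \tag{1}$$

### B. Mapping to complex networks

The nodes are the sites of $A$. Following Ref. [9], distinct nodes $y,z$ receive the weight

$$w_{yz}=\log\!\Big(\frac{L}{\|y-z\|}\Big)e^{-r_1\delta_{yz}},\qquad \delta_{yz}=\frac{|n_y-n_z|}{n_{\max}}\in[0,1]. \tag{2}$$

The norm $\|\cdot\|$ is Euclidean in Ref. [9] and Manhattan in Ref. [10]. We treat both, and reserve $|\cdot|$ and the balls $B(y,\rho)$ for the Euclidean norm. The results involve the following constants.

| Norm | $\omega$ | $c_*$ | $r_*$ | $h$ |
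|---|---|---|---|---|
| Euclidean | $\pi$ | $1-\frac{3\sqrt3}{4\pi}$ | $6/7$ | $\max\{2-\frac{11}4r_2,\ 0\}$ |
| Manhattan | $2$ | $9/16$ | $3/4$ | $\max\{2-\frac{11}4r_2,\ 1-r_2\}$ |

In both cases $h<2(1-r_2)$. Also, $h<2-\frac73r_2$ exactly when $r_2<r_*$.

### C. Filtration process

Let $w_{\max}$ and $w_{\rm avg}$ be the maximum and the mean of (2) over all pairs of distinct nodes. Two nodes are linked when $w_{yz}\ge T$, where

$$T=r_2w_{\max}+(1-r_2)w_{\rm avg}. \tag{3}$$

The threshold defines a length and a reference degree,

$$R=Le^{-T},\qquad k_0=\#\{v\in\mathbb Z^2:0<\|v\|\le R\}. \tag{4}$$

By a GGD we mean, as in Ref. [9], a law on $(0,\infty)$ with density proportional to

$$k^\alpha\exp\!\big[-\beta^{-1}(k/\bar k)^\gamma\big],\qquad \alpha>-1,\quad \beta,\gamma,\bar k>0. \tag{5}$$

The form fitted in Ref. [10], with nonnegative coefficients, is a mixture of two such laws.

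## III. THE NETWORK STRUCTURE

All our results follow from two estimates, proved in Appendices B and C.

**Proposition 1 (toppling numbers).** *For all $\varepsilon,K>0$ and large $L$, with probability at least $1-L^{-K}$,*

$$\sum_{y\in\mathbb Z^2}|n_{y+v}-n_y|\le n_{\max}\,L^{5/4+\varepsilon}\,|v|^{3/4}\qquad\text{for all }v\in\mathbb Z^2. \tag{6}$$

**Proposition 2 (frontier).** *For all $\sigma\in(0,1)$ and $K>0$ there is $\kappa>0$ such that, for large $L$, with probability at least $1-L^{-K}$,*

$$F=\{y\in A:\operatorname{dist}(y,\mathbb Z^2\setminus A)\le L^{1-\sigma}\}\quad\text{satisfies}\quad |F|\le L^{2-\kappa}. \tag{7}$$

The second estimate does not follow from the first, since a union of many waves with thin boundaries could have a thick boundary.

Fix $r_1\ge0$, $r_2\in(0,1)$, $a\in(0,1)$, $K>0$, and an $\varepsilon>0$ that is small in terms of $r_2$. Call an avalanche *regular* if $N\ge aL^2$ and both (6) and (7) hold, with $\sigma=r_2/2$. Then

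$$\mathbb P(N\ge aL^2\text{ and the avalanche is not regular})\le2L^{-K}.$$

By Appendix D, $\mathbb P(N\ge aL^2)$ is at least a fixed negative power of $L$. So for large $K$, almost all avalanches of this mass are regular.

Throughout, $L$ is large. The positive constants $c,C$ may depend on the fixed parameters. The exponent $\kappa>0$ depends on $r_2$ and $K$ and may decrease from line to line. Brackets $\langle\cdot\rangle$ denote averages over nodes.

### A. LOCAL MEASURES

#### 1. Degree Centrality

**Theorem 1 (degree law).** *For a regular avalanche, $-\log2\le w_{\rm avg}\le C$ and*

$$k_0=\omega\,L^{2(1-r_2)}\,e^{-2(1-r_2)w_{\rm avg}}\,\big(1+O(L^{-\kappa})\big). \tag{8}$$

*Moreover:*

*(i) No degree exceeds $k_0$, and $\langle k\rangle\ge(1-L^{-\kappa})k_0$. All but a fraction $L^{-\kappa}$ of the nodes have degree in $[(1-L^{-\kappa})k_0,\,k_0]$.*

*(ii) A fraction at least $cL^{-r_2}$ of the nodes have degree at most $\frac{59}{60}k_0$.*

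*Proof.* **The threshold.** Distances are at most $2L$, so every weight is at least $-\log2$. For each $y$ we have $\sum_{z\ne y}\max\{\log(L/|z-y|),0\}\le CL^2$, so $w_{\rm avg}\le C$.

Clearly $w_{\max}\le\log L$. By (7), at least $N/2$ nodes have their right-hand lattice neighbor in $A$. By (6), one of these pairs has $\delta\le2L^{5/4+\varepsilon}/N\le L^{-1/2}$. Hence $w_{\max}=\log L-O(L^{-1/3})$. It follows that $0<T\le\log L$ and

$$R=L^{1-r_2}e^{-(1-r_2)w_{\rm avg}}\big(1+O(L^{-1/3})\big).$$

Since $k_0=\omega R^2+O(R)$, this gives (8).

**Missing links.** The condition $w_{yz}\ge T$ is equivalent to

$$\log\frac{R}{\|y-z\|}\ \ge\ T\big(e^{r_1\delta_{yz}}-1\big). \tag{9}$$

So every link has length at most $R$, and $k_y\le k_0$. Write

$$Y_y=k_0-k_y=Y'_y+Y''_y.$$

Here $Y'_y$ counts the sites within distance $R$ of $y$ that lie outside $A$. The term $Y''_y$ counts the other nodes within that distance that are not linked to $y$. Because $R\le L^{1-\sigma}$, the term $Y'$ vanishes outside $F$.

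By convexity, $e^{r_1\delta}-1\le(e^{r_1}-1)\delta$. Thus (9) shows that an unlinked pair of nodes $y,y+v$ with $\|v\|<R$ satisfies

$$\delta_{y,y+v}\ge c\,\frac{\log(R/\|v\|)}{\log L}.$$

By (6), the fraction of nodes $y$ in such a pair, for a given $v$, is at most

$$\frac{C\log L}{\log(R/\|v\|)}\,L^{\varepsilon}\,(R/L)^{3/4}. \tag{10}$$

We sum (10) over $v$, except on the outermost shell, where we bound the fraction by one.

- In the Euclidean case, the divisor bound shows that each value of $|v|^2$ is taken at most $L^\varepsilon$ times. The shell $R^2-1<|v|^2\le R^2$ therefore has at most $L^\varepsilon$ vectors. For the other vectors, $\log(R/|v|)\ge(R^2-|v|^2)/2R^2$ gives $\sum1/\log(R/|v|)\le CL^\varepsilon R^2\log R$.
- In the Manhattan case, the shell $R-1<\|v\|\le R$ has at most $4R$ vectors. For the others, $\log(R/\|v\|)\ge(R-\|v\|)/R$ gives $\sum1/\log(R/\|v\|)\le CR^2\log R$.

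Since $R^2(R/L)^{3/4}$ has order $L^{2-11r_2/4}$, in both cases

$$\langle Y''\rangle\le L^{h+4\varepsilon}. \tag{11}$$

Thus $\langle Y\rangle\le k_0|F|/N+L^{h+4\varepsilon}\le L^{-\kappa}k_0$. Markov's inequality, with a smaller $\kappa$, completes (i).

**The boundary layer.** Tile $\mathbb Z^2$ by squares of side $u=\lfloor R/3\rfloor$. Any two sites in horizontally adjacent squares are within distance $R$. The square containing a node of $A\setminus F$ lies inside $A$. So at least $N/2u^2$ squares lie inside $A$, and they occupy at least $N/2uL$ rows of squares.

In each such row, take the rightmost square that has at least half its sites in $A$. The next square has more than $u^2/2$ sites outside $A$. Each of the at least $u^2/2$ nodes in the chosen square therefore has $Y'\ge u^2/2\ge k_0/60$. In total there are at least $Nu/4L\ge cNL^{-r_2}$ such nodes, which proves (ii). ∎

The mean degree thus has order $N^{1-r_2}$. The parameter $r_1$ enters the leading term only through the bounded quantity $w_{\rm avg}$. If $r_1=0$, or if there is only one wave, (8) reads $k_0\sim\omega\,\ell^{2(1-r_2)}$, where $\ell$ is the geometric mean distance between toppled sites.

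A GGD whose parameters vary with $L$ can also be sharply peaked, so concentration alone does not exclude it. The next result does.

**Theorem 2 (no GGD fits a network).** *Consider a regular avalanche and any GGD, with parameters that may depend on $L$ and on the avalanche.*

*(i) If $r_2<r_*$, the degree distribution has skewness at most $-L^\kappa$. The GGD has skewness greater than $-2$.*

*(ii) For every $r_2\in(0,1)$, if the GGD gives probability at least $2/3$ to $[(1-L^{-\kappa})k_0,k_0]$, then it gives probability at most $\exp(-cL^\kappa)$ to $[0,\frac{59}{60}k_0]$. The network gives the latter interval probability at least $cL^{-r_2}$.*

*Proof.* (i) Write $\|Y\|_p=\langle Y^p\rangle^{1/p}$. Theorem 1(ii) gives $\|Y\|_3\ge cL^{2-7r_2/3}$. By Hölder's inequality,

$$\|Y'\|_2\le(|F|/N)^{1/6}\|Y\|_3,\qquad \|Y''\|_2\le\langle Y''\rangle^{1/4}\|Y\|_3^{3/4}.$$

Since $h<2-7r_2/3$, (7) and (11) imply $\|Y\|_2\le L^{-\kappa}\|Y\|_3$. The third central moment of $Y$ is at least $\|Y\|_3^3-3\|Y\|_2^3$, and its variance is at most $\|Y\|_2^2$. So $Y$ has skewness at least $L^{3\kappa}-3$. The skewness of $k=k_0-Y$ is the negative of that of $Y$.

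A GGD variable is a multiple of $G^{1/\gamma}$, where $G$ has a Gamma law of shape $s=(\alpha+1)/\gamma$. It is therefore an increasing convex function of $\log G$. By van Zwet's theorem [11], such a transformation cannot decrease skewness. The cumulants of $\log G$ are polygamma functions, and its skewness is

$$-2\,\frac{\sum_{j\ge0}(s+j)^{-3}}{\big(\sum_{j\ge0}(s+j)^{-2}\big)^{3/2}}>-2.$$

(ii) By (5), the logarithm of a GGD variable has a log-concave density. Borell's inequality [12] says that if such a law gives mass at least $2/3$ to an interval, then the mass outside its $t$-fold concentric dilate is at most $2^{-t/2}$, for $t\ge1$. On the logarithmic scale, the interval in question has length $O(L^{-\kappa})$. We may therefore take $t=cL^\kappa$. The last assertion is Theorem 1(ii). ∎

Histograms may also be collected over many avalanches. Call a law $\mathbb Q_L$ on avalanches *admissible* if it is supported on $\{N\ge aL^2\}$ and $\mathbb Q_L\le L^{b}\,\mathbb P$ for a fixed $b$. Its *pooled* degree distribution is that of a uniform node of a $\mathbb Q_L$-distributed avalanche.

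By Appendix D, conditioning on any mass window $aL^2\le N\le a'L^2$ is admissible, with or without an extra weight $N$. The range $1000\le N\le9000$ displayed in Ref. [9] is such a window.

**Theorem 3 (pooled law).** *For every admissible ensemble,*

$$\frac{k}{L^{2(1-r_2)}}-\omega\,e^{-2(1-r_2)w_{\rm avg}}\longrightarrow0\quad\text{in probability}. \tag{12}$$

*Every subsequential limit law of $k/L^{2(1-r_2)}$ has compact support in $(0,4\omega]$, so it is not a GGD or a mixture of GGDs.*

*More strongly, for each $\alpha_0$ there is $c>0$ such that, for large $L$, the pooled distribution is at Kolmogorov distance at least $c$ from every mixture of GGDs with $\alpha\le\alpha_0$. The other parameters are unrestricted.*

*Proof.* Take $K=b+3$, so that irregular avalanches have $\mathbb Q_L$-probability at most $2L^{-3}$. Theorem 1 gives (12) and the claim about the support. In particular, there are $m_L$ and a fixed $t\in(0,1)$ such that $k\in(tm_L,m_L]$ with probability $1-o(1)$.

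The density (5) divided by $k^\alpha$ is decreasing. Hence its distribution function satisfies

$$\Phi(tm)\ge t^{\alpha_0+1}\Phi(m)\qquad\text{for all }m>0,$$

and this inequality passes to mixtures. If the Kolmogorov distance is $D$, then $\Phi(m_L)\ge1-D-o(1)$ and $\Phi(tm_L)\le D+o(1)$. Therefore $D\ge t^{\alpha_0+1}/2-o(1)$. ∎

To leading order, the width of a pooled histogram thus measures only how $w_{\rm avg}$ varies between avalanches.

#### 2. Shannon Entropy of the Degrees

Let $\mathcal S=-\sum_kp(k)\log p(k)$, where $p$ is the degree distribution.

**Theorem 4.** *(i) For a regular avalanche, $\mathcal S\le(h+5\varepsilon)\log L$. If $r_1=0$ or $n_{\max}=1$, then $\mathcal S=o(1)$.*

*(ii) For an admissible ensemble, the pooled entropy is at most $2(1-r_2)\log L+O(1)$.*

*Proof.* (i) The entropy of $k=k_0-Y'-Y''$ is at most the sum of the entropies of $Y'$ and $Y''$. The variable $Y'$ takes at most $k_0+1$ values and is nonzero with probability at most $L^{-\kappa}$. Its entropy is therefore $o(1)$.

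Among laws on the nonnegative integers with a given mean, the geometric law has the largest entropy. So the entropy of $Y''$ is at most $1+\log(1+\langle Y''\rangle)$, and (11) applies. If $r_1=0$ or $n_{\max}=1$, then $Y''=0$ by (9).

(ii) Outside an event of probability $2L^{-3}$, the degree is at most $CL^{2(1-r_2)}$. It is always at most $L^2$, so the exceptional event contributes $o(1)$. ∎

A GGD with fixed exponents has entropy $\log\langle k\rangle+O(1)=2(1-r_2)\log L+O(1)$. A single network falls short of this by a positive multiple of $\log L$. In the Euclidean case its entropy is $o(\log L)$ throughout $r_2\ge8/11$, so it does not decrease linearly on that scale. Part (ii) gives $\mathcal S\le(1-r_2)\log N+O(1)$, which excludes $\mathcal S\simeq\log N+\text{const}$ in the present limit.

#### 3. Clustering Coefficient and Largest Eigenvalue

**Theorem 5.** *For a regular avalanche, all but a fraction $L^{-\kappa}$ of the nodes have clustering coefficient $c_*+O(L^{-\kappa})$. The largest adjacency eigenvalue is $(1+O(L^{-\kappa}))k_0$.*

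*Proof.* First link all sites of $\mathbb Z^2$ that are within distance $R$. In this graph each site has $(c_*+O(1/R))k_0^2$ ordered pairs of linked neighbors. Here $c_*$ is the probability that two independent uniform points of the unit ball are within distance one. For the disc it is the known value $1-3\sqrt3/4\pi$ for random geometric graphs [13]. For the Manhattan ball, which is a square, it is $(3/4)^2$.

At a node $y$, the avalanche network loses at most

$$2k_0Y_y+\sum_{z\in A,\ 0<\|z-y\|\le R}Y_z$$

of these pairs. The average of this quantity over $y$ is at most $3k_0\langle Y\rangle\le3L^{-\kappa}k_0^2$. Markov's inequality and Theorem 1(i) give the first claim.

The largest eigenvalue lies between the mean degree and the maximum degree, which gives the second. ∎

The limiting clustering coefficient depends on neither $r_1$ nor $r_2$. The values $0.5865$ and $0.5625$ may be compared with the peaks near $0.5$–$0.6$ reported in Ref. [10].

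### B. GLOBAL MEASURES

**Theorem 6.** *For a regular avalanche, every node has closeness centrality at most $CL^{-r_2}$. The average shortest-path length is at least $cN^{r_2/2}$. Disconnected pairs are counted at infinite distance.*

*Proof.* At least half the nodes are at Euclidean distance at least $c\sqrt N$ from any given node. Every link has length at most $R$. So the mean graph distance from that node is at least $c\sqrt N/R\ge cL^{r_2}\ge cN^{r_2/2}$. ∎

Logarithmic growth of path lengths is therefore impossible for any fixed $r_2>0$ in this limit.

## IV. CONCLUDING REMARKS

On a large lattice, the network of a large avalanche is, up to a vanishing fraction of its links, the graph joining toppled sites within a distance $R$ of order $L^{1-r_2}$. Its degrees concentrate at the value (8), with a polynomially small lower tail that no GGD reproduces.

This does not dispute the quality of the fits in Refs. [9,10]. The asymptotic regime requires $1\ll R\ll L$. At $L=100$, the factor $L^{-r_2}$ is still $0.63$ for $r_2=0.1$, while $L^{1-r_2}$ is only $1.6$ for $r_2=0.9$.

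Several questions remain open. We have not treated the endpoint $r_2=0$ or avalanches of mass $o(L^2)$. We have not identified the limiting law of $w_{\rm avg}$, and we have not optimized $\kappa$. The entropy and path-length bounds are one-sided. In particular, the linear law $2(1-r_2)\log L$ for the pooled entropy is proved only as an upper bound.

## Appendix A: Waves and spanning forests

For a root set $\Gamma\supset\mathbb Z^2\setminus\Lambda$, consider the uniform spanning forest in which each tree contains exactly one root. It is the uniform spanning tree of the graph obtained by identifying the roots. Let $\mathbb P_x$ be its law for $\Gamma=\{x\}\cup(\mathbb Z^2\setminus\Lambda)$, and let $V$ be the vertex set of the tree of $x$. We use five published results.

**(F1) Waves** ([4]; [6], Sec. 2). Let $g$ be the inverse of the toppling matrix, so that $1/4\le g(x,x)\le C\log L$. For every set $U\ni x$,

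$$\mathbb E\big[\#\{j:V_j=U\}\mid x\big]=g(x,x)\,\mathbb P_x(V=U).$$

Hence a property that $V$ violates with probability at most $p$, for every $x$, is violated by some wave with probability at most $Cp\log L$.

**(F2) Wilson's algorithm** [14]. The forest can be generated by running simple random walks from the sites, in any order. Each walk stops on hitting the current forest, and its loop erasure is added as a branch.

**(F3) Negative association** ([15]; [16], Sec. 4.2). For a uniform spanning tree, increasing events that depend on disjoint edge sets are negatively correlated. Consequently, decreasing events on pairwise disjoint edge sets satisfy $\Pr(\bigcap_iE_i)\le\prod_i\Pr(E_i)$.

**(F4) Escape probability** ([17]; [18], Lemma 3.12). Loop-erase a walk from $0$ stopped on leaving $B(0,\rho)$. Let $\eta'$ be the part of the resulting path from its last visit to $B(0,m)$ onward. For each $\theta<3/4$ and $m_0(\theta)\le m\le\rho$, an independent walk from $0$, stopped in the same way, avoids $\eta'$ with probability at most $C(m/\rho)^\theta$.

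**(F5) Random walk estimates** ([19], Ch. 6). We use the discrete Harnack inequality. A walk started in $B(z,\rho/2)$ leaves $B(z,\rho)$ at any given site with probability at most $C/\rho$. Finally, Beurling's estimate says that if a connected set meets $B(z,r)$, $r\ge1$, and leaves $B(z,\rho)$, then a walk from $z$ leaves $B(z,\rho)$ before hitting it with probability at most $C(r/\rho)^{1/2}$.

Crossing estimates for spanning trees go back to Ref. [20], and Yan [21] applies (F3) to single waves in concentric annuli.

## Appendix B: Proof of Proposition 1

**Lemma B.** *Let $\theta<3/4$, $v\ne0$ and $B(y,\rho)\subset\Lambda\setminus\{x\}$. Under $\mathbb P_x$, the probability that no forest path inside $B(y,\rho)$ joins $y$ to $y+v$ is at most $C(|v|/\rho)^\theta$.*

*Proof.* Put $m=\lceil(m_0+4)|v|\rceil$. We may assume that $\rho$ is an integer with $\rho\ge2m$.

The event is decreasing in the edges of the ball. The vertices outside the ball induce a connected subgraph once the roots are identified. By (F3), conditioning on the presence of a fixed spanning tree of this subgraph can only raise the probability of the event. So we may take all sites outside the ball to be roots.

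Run Wilson's algorithm from $y$, obtaining a branch $\eta$, and then from $y+v$. Let $\eta'$ be the part of $\eta$ from its last visit to $B(y,m)$ onward. If the two sites are not joined inside the ball, then the second walk either avoids $\eta'$ or exits at the last vertex of $\eta$. The latter has probability at most $C/\rho$.

Given $\eta$, the probability of avoiding $\eta'$ is a nonnegative harmonic function of the starting point in $B(y,m-1)$. By Harnack's inequality, its value at $y+v$ is at most $C$ times its value at $y$. Averaging over $\eta$ and applying (F4) proves the lemma. ∎

We now use a moment method modeled on that of Barlow and Masson [18] for the length of loop-erased walk. The nearest-neighbor summation is of a kind also used for Coulomb gases; see Ref. [22].

We may assume $\varepsilon<1$. Put $\theta=3/4-\varepsilon/2$, fix $v\ne0$, and let

$$Z=\#\{y\in V:y+v\notin V\}.$$

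For $y_1,\dots,y_p\in\Lambda$, let $d_i$ be the distance from $y_i$ to the nearest of the other $y_j$, the source $x$, and $\mathbb Z^2\setminus\Lambda$. The balls $B(y_i,d_i/3)$ with $d_i>0$ are disjoint and lie in $\Lambda\setminus\{x\}$. If $y_i\in V$ and $y_i+v\notin V$, then the event of Lemma B occurs in the $i$th ball. By (F3),

$$\mathbb E_xZ^p\le(C|v|^\theta)^p\sum_{y_1,\dots,y_p\in\Lambda}\ \prod_{i=1}^p(1+d_i)^{-\theta}.$$

Draw an arrow from each $i$ to its nearest object, breaking ties by a fixed order on unordered pairs. There are at most $(p+1)^p$ arrow diagrams, and every directed cycle has length two.

For a fixed diagram, repeatedly sum over a point with no incoming arrow. Each such sum is at most $CL^{2-\theta}$; for an arrow to the boundary this uses $\theta<1$. Each remaining two-cycle contributes

$$\sum_{y,y'\in\Lambda}(1+|y-y'|)^{-2\theta}\le CL^{4-2\theta}.$$

Therefore

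$$\mathbb E_xZ^p\le C_p\big(L^{2-\theta}|v|^\theta\big)^p\le C_p\big(L^{5/4+\varepsilon/2}|v|^{3/4}\big)^p.$$

By Markov's inequality, $2Z>L^{5/4+\varepsilon}|v|^{3/4}$ has probability at most $C_pL^{-p\varepsilon/2}$. Take $p$ large, sum over the $O(L^2)$ vectors with $|v|\le2L$, and apply (F1). For longer vectors the bound is trivial.

Since $\sum_y|\mathbf 1_V(y+v)-\mathbf 1_V(y)|=2Z$, with probability at least $1-L^{-K}$ every wave satisfies

$$\sum_y|\mathbf 1_{V_j}(y+v)-\mathbf 1_{V_j}(y)|\le L^{5/4+\varepsilon}|v|^{3/4}\qquad\text{for all }v.$$

Summing over the waves in (1) gives (6). ∎

## Appendix C: Proof of Proposition 2

We show that near each of its sites, a wave contains a square at many scales. This property passes to unions of waves. The first lemma is a version of Schramm's net argument [23], and the final count is a discrete version of the mean-porosity argument of Koskela and Rohde [24].

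**Lemma C.** *There are absolute constants $c_0,\rho_0>0$ with the following property. Let $\eta$ be a lattice path in the root set $\Gamma$, let $z\in\eta$, and let $\rho\ge\rho_0$. Suppose that $\eta$ leaves $B(z,\rho)$ and that $\Gamma\cap B(z,\rho)\subset\eta$. Then, with probability at least $1/2$, every site of $B(z,c_0\rho)$ is joined to $\eta$ by a forest path inside $B(z,\rho)$.*

In that event we call the ball $B(z,\rho)$ *filled*.

*Proof.* Let $s$ be a power of two in $[c_0\rho,2c_0\rho]$. For $j_0\le j\le\log_2s$, set

$$B_j=B\big(z,(1+1/j)s\big),\qquad D_j=B_j\cap(z+2^{-j}s\,\mathbb Z^2).$$

Run Wilson's algorithm from $D_{j_0}$, then from $D_{j_0+1}$, and so on. A walk from $D_{j_0}$ succeeds if it hits the forest before leaving $B(z,\rho)$. For $j>j_0$, a walk from $D_j$ succeeds if it hits the forest before leaving $B_{j-1}$. The last net contains every site of $B(z,s)$, so the ball is filled if all walks succeed.

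By Beurling's estimate, the first stage fails with probability at most $C4^{j_0}c_0^{1/2}$.

Suppose all stages before $j$ succeed. Then every site of $B_{j-1}$ is within $C2^{-j}s$ of a connected set of forest vertices that leaves $B(z,\rho)$. So a walk in $B_{j-1}$ has a conditional probability at least $1/2$ of hitting the forest each time it travels a distance $C'2^{-j}s$. To fail, it must travel at least $s/j^2$. Stage $j$ therefore fails with probability at most $C4^j\exp(-c2^j/j^2)$.

Choose $j_0$ so that these terms sum to at most $1/4$ over $j>j_0$. Then choose $c_0$ so that the first stage fails with probability at most $1/4$. Finally, choose $\rho_0$ so that $\log_2s\ge j_0$. ∎

**Squares.** Let $q$ be a large integer, and let $M$ be the smallest multiple of four exceeding $60q/c_0$. Use nested tilings of $\mathbb Z^2$ by squares of side $M^j$, so that each square has $M^2$ children. Write $Q_j(y)$ for the level-$j$ square containing $y$. Consider the levels with

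$$L^{1-\sigma}\le M^{j-1}<M^j\le L^{1-\sigma/2}.$$

For large $L$, their number is $J\ge\sigma\log L/(3\log M)$. We use two definitions.

- A square is *solid for $U$* if it has a child that lies in $U$ together with its eight surrounding squares of the same size. If $U\subset A$, that child is disjoint from $F$.
- Level $j$ is *central for $y$* if $y$ lies in the concentric subsquare of $Q_j(y)$ with half its side.

**Most central squares are solid.** Fix $y$ at distance more than $L^{1-\sigma/2}$ from $x$ and from $\mathbb Z^2\setminus\Lambda$. Start Wilson's algorithm at $y$. If $y\in V$, its branch $\eta$ ends at $x$. Given $\eta$, the rest is the uniform forest rooted at $\eta\cup(\mathbb Z^2\setminus\Lambda)$.

For each level $j$, the path $\eta$ crosses the annulus

$$M^j/8<|z-y|<M^j/4.$$

Inside it we can choose $q$ disjoint balls of radius $M^j/(20q)$ centered on $\eta$. Balls belonging to different levels are also disjoint, and Lemma C applies to each ball.

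Suppose that $j$ is central for $y$ and one of these balls, with center $z$, is filled. Then $z\in Q_j(y)$. Also $B(z,3M^{j-1})\subset V$, by the choice of $M$. So $Q_j(y)$ is solid for $V$.

Failure to be filled is a decreasing event in the edges of the ball. By (F3), the conditional probability that at least $J/16$ central levels are not solid is at most

$$2^J\,2^{-qJ/16}.$$

Since $q/\log M\to\infty$ as $q\to\infty$, we may fix $q$ so that this is at most $L^{-K-3}$.

Now sum over $y$ and apply (F1). Every site of $A$ belongs to some wave, and a square that is solid for a wave is solid for $A$. So, with probability at least $1-L^{-K}$, the following holds:

$(\ast)$ Every $y\in A$ at distance more than $L^{1-\sigma/2}$ from $x$ and from $\mathbb Z^2\setminus\Lambda$ has fewer than $J/16$ central levels at which $Q_j(y)$ is not solid for $A$.

**Counting the frontier.** Fix an avalanche satisfying $(\ast)$. In every square that is solid for $A$, mark one child disjoint from $F$. Choose a uniform site $y$ of a top-level square by choosing successive children uniformly.

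The levels are independently central with probability $1/4$. By Hoeffding's inequality, fewer than $J/8$ are central with probability at most $e^{-J/32}$.

Otherwise, a site of $F$ to which $(\ast)$ applies passes through at least $J/16$ solid squares and avoids the marked child in each. This has probability at most $(1-M^{-2})^{J/16}$.

The top-level squares meeting $\Lambda$ have total area at most $4L^2$. Adding the sites near $x$ or near the boundary, we obtain

$$|F|\le CL^{2-\sigma/2}+4L^2\Big(e^{-J/32}+(1-M^{-2})^{J/16}\Big)\le L^{2-\kappa}.\qquad∎$$

## Appendix D: Mass windows have polynomial probability

**Lemma D.** *For $0<a<a'\le1$ there is $b$ such that $\mathbb P(aL^2\le N\le a'L^2)\ge L^{-b}$ for large $L$.*

*Proof.* With probability $L^{-2}$, the source is $x=(1,\lfloor L/2\rfloor)$. A second wave requires all four neighbors of $x$ to topple, so this source produces at most one wave. By (F1), it suffices to bound $\mathbb P_x(aL^2\le|V|\le a'L^2)$ below by a power of $L$.

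Split $\Lambda$ into a left rectangle of width $(a+a')L/2$ and the complementary right rectangle, and fix a small $\tau>0$. In each rectangle draw a simple polygonal curve, of a shape independent of $L$, that passes within $\tau L$ of every point of that rectangle. The left curve ends at $x$ and the right curve ends on the right side of $\Lambda$. Elsewhere the curves are interior. Surround them by tubes of width proportional to $L$, thin enough that any path traversing a tube passes within $2\tau L$ of every point of its rectangle.

Start Wilson's algorithm at the initial points of the two curves. With probability at least $L^{-C}$, both walks stay in their tubes and stop at $x$ and at the right side, respectively. Indeed, following a tube has probability bounded below, by the invariance principle. The final approach to $x$ costs a constant factor at each of $O(\log L)$ dyadic scales.

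Condition on this event and on the two branches, each of which traverses its tube. Take a site at distance at least $\sqrt\tau L$ from the sides of its rectangle. By Beurling's estimate, its walk hits that rectangle's branch before leaving the rectangle with probability at least $1-C\tau^{1/4}$. Hence the expected size of the symmetric difference between $V$ and the left rectangle is at most $C\tau^{1/4}L^2$. For small $\tau$, Markov's inequality gives $aL^2\le|V|\le a'L^2$ with conditional probability at least $1/2$. ∎
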